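# MULTIPLE SCATTERING IN A HALF-SPACE: AN EXACT SOLUTION AT ARBITRARY ANISOTROPY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schwarzschild-Milne equation of radiative transfer is solved exactly in a half-space, without internal reflections, for a family of forward-peaked phase functions whose mean scattering cosine $g$ takes any value between 0 and 1. The scattering operator of this family is the resolvent of the Laplacian on the sphere of directions. The solution holds for any ratio $\ell^*/\ell>1$ of the transport and scattering mean free paths, any albedo, and every azimuthal harmonic. The reflected intensity, the angular profile of the transmitted intensity and the extrapolation length are given by quadratures, with one Heun function and one scalar $H$-function per harmonic. Chandrasekhar's solution for isotropic scattering and the solution of Amic, Luck and Nieuwenhuizen for very anisotropic scattering are recovered as the limits $g\to0$ and $g\to1$. The intensity emerging at grazing angles is obtained in closed form, as is the azimuthal number beyond which no discrete decay mode exists.

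## 1. INTRODUCTION

Light reflected or transmitted by a thick turbid sample is shaped by a skin layer, where the diffusion approximation fails. In that layer one must solve the radiative transfer equation in a half-space [1, 2]. Real scatterers are usually anisotropic, so that the transport mean free path $\ell^*=\ell/(1-g)$ exceeds the scattering mean free path $\ell$. Here $g=\langle\cos\Theta\rangle$, and we write $\tau^*=\ell^*/\ell$.

Exact solutions over the full range of directions are known in three situations.

(i) For *isotropic scattering* ($\tau^*=1$), everything is expressed through Chandrasekhar's $H$-function [1].

(ii) For a *polynomial phase function*, each azimuthal harmonic requires an $H$-function and an auxiliary polynomial, whose coefficients solve a linear system [5]. The degree needed, and hence the size of the system, grows without bound with $\tau^*$.

(iii) For *very anisotropic scattering* ($\tau^*\to\infty$), collisions reduce to angular diffusion. Amic, Luck and Nieuwenhuizen [3, 4] solved this limit for conservative scattering and cylindrical symmetry, in terms of the spectrum of a Schrödinger equation. Related Fokker-Planck problems are solved in ref. [6].

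Other phase functions have been treated by abstract operator factorization [7], by small-angle methods near grazing incidence [8], and numerically (see refs. [2, 9]). Ref. [3] regards the range between (i) and (iii) as accessible only to numerical work.

In this paper we solve that whole range exactly, for the phase function with Legendre coefficients

$$\varpi_j=\frac{\lambda}{\lambda+j(j+1)},\qquad \lambda=\frac{2g}{1-g}=2(\tau^*-1).\tag{1.1}$$

The main results are eqs. (3.14), (3.18) and (3.19). They involve no truncation, no linear system and no eigenvalue search. They contain the solution of refs. [3, 4] as a limit, and extend it in three directions: to finite $\tau^*$, to absorbing media, and to the azimuthal dependence needed at oblique incidence.

The operator (1.1) is not new. Leakeas and Larsen [10] introduced it as a generalized Fokker-Planck approximation, and it is used in numerical work on biological tissue [11]. We know of no earlier exact half-space solution for it. The method combines two classical tools. One is the splitting of a Sturm-Liouville Green's function into a Dirichlet part and a term of rank one, which plays the role of the memoryless overshoot of exponential jumps in random walk theory [12]. The other is scalar Wiener-Hopf factorization [12–14].

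Section 2 defines the observables and the model. Section 3 contains the solution. Section 4 treats its two limits, and section 5 is a discussion.

## 2. GENERALITIES

### 2.1. General formalism and observables

We consider scalar waves in the half-space $z>0$, without index mismatch. The albedo is $0<a\le1$, $\ell$ is the mean distance between collisions, and $\tau=z/\ell$. A direction is labelled by $\mu=\cos\theta$, positive inwards, and by the azimuth $\varphi$.

Expand the specific intensity as $\sum_m I_me^{im\varphi}$, and the phase function as $\sum_m p_m(\mu,\mu')e^{im(\varphi-\varphi')}$. Each harmonic obeys

$$\mu\,\partial_\tau I_m=\Gamma_m-I_m,\qquad \Gamma_m(\tau,\mu)=a\int_{-1}^1\frac{d\mu'}{2}\,p_m(\mu,\mu')I_m(\tau,\mu').\tag{2.1}$$

We take $m\ge0$, since $\pm m$ are equivalent, and usually omit this index. Normalizations are those of refs. [3, 4].

In the *inhomogeneous problem*, the incident intensity is $I_m(0,\mu)=2\delta(\mu-\mu_a)$ for $\mu>0$, and the solution is the sum over all orders of scattering. The bistatic coefficients are

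$$\gamma_m(\mu_a,\mu_b)=\mu_b\,I_m(0,-\mu_b).\tag{2.2}$$

An incident plane wave $4\pi\delta(\mathbf n-\mathbf n_a)$ produces the reflected intensity $\mu_b^{-1}\sum_m\gamma_{|m|}e^{im(\varphi_b-\varphi_a)}$.

In the *homogeneous problem*, $a=1$, $m=0$, there is no incident radiation, and

$$I_H(\tau,\mu)=\tau-\mu\tau^*+\tau_0\tau^*+o(1)\qquad(\tau\to\infty).\tag{2.3}$$

The extrapolation length is $\tau_0\ell^*$, and the escape function is

$$\tau_1(\mu)=\frac{3\mu}{\tau^*}\,I_H(0,-\mu).\tag{2.4}$$

These quantities govern thick conservative samples [4]. The transmission of a slab of thickness $L$ is proportional to $\tau_1(\mu_a)\tau_1(\mu_b)\,\ell^*/(L+2\tau_0\ell^*)$. At wavenumber $k_1$, the backscattering cone has width

$$\Delta\theta=\frac{3\gamma_0(1,1)}{\tau_1(1)^2}\,\frac1{k_1\ell^*}.\tag{2.5}$$

The law $\Delta\theta\sim1/(k_1\sqrt{\ell\ell^*})$ of the preprint [3] is superseded by the published version [4], which keeps the coupling between harmonics at non-zero transverse wavevector.

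### 2.2. The phase function

By eq. (1.1), the scattering operator is $a\lambda(\lambda-\Delta)^{-1}$, where $\Delta$ is the Laplacian on the unit sphere. With $\omega^2=\lambda-1/4$, the phase function is a conical Legendre function,

$$p(\Theta)=\sum_{j\ge0}(2j+1)\varpi_jP_j(\cos\Theta)=\frac{\pi\lambda}{\cosh\pi\omega}\,P_{-1/2+i\omega}(-\cos\Theta).\tag{2.6}$$

It is positive and normalized, it has $\varpi_1=g$, and it has a logarithmic peak in the forward direction. It tends to 1 as $\lambda\to0$, and behaves as $2\lambda K_0(\sqrt\lambda\,\Theta)$ for large $\lambda$ and small angles.

In the sector $m$ the Laplacian reads

$$\Delta_m=\partial_\mu(1-\mu^2)\partial_\mu-\frac{m^2}{1-\mu^2}.\tag{2.7}$$

Let $\phi(\mu)$ be the solution of $\Delta_m\phi=\lambda\phi$ that is bounded at $\mu=1$, with $\phi(0)=1$. The product $(1-\mu^2)\phi'$ vanishes at $\mu=1$, and its derivative has the sign of $\phi$. Hence $\phi$ is positive and decreasing on $(-1,1)$. It is proportional to $P^{-m}_{-1/2+i\omega}(\mu)$, whose value and slope at the origin [15] give, in terms of Euler's gamma function,

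$$M_\infty\equiv-\phi'(0)=2\,\frac{\Gamma\!\left(\frac m2+\frac34+\frac{i\omega}2\right)\Gamma\!\left(\frac m2+\frac34-\frac{i\omega}2\right)}{\Gamma\!\left(\frac m2+\frac14+\frac{i\omega}2\right)\Gamma\!\left(\frac m2+\frac14-\frac{i\omega}2\right)}.\tag{2.8}$$

The solutions $\phi(\mu)$ and $\phi(-\mu)$ have Wronskian $2M_\infty$ at the origin. The usual formula for a Green's function therefore gives

$$\frac a2\,p_m(\mu,\mu')=c\,\phi(\mu_>)\,\phi(-\mu_<),\qquad c=\frac{a\lambda}{2M_\infty},\tag{2.9}$$

where $\mu_>$ and $\mu_<$ are the larger and the smaller argument. With $\theta$ the step function, this can be rewritten as

$$\begin{aligned}\frac a2\,p_m(\mu,\mu')&=\theta(\mu\mu')\,D(|\mu|,|\mu'|)+c\,\phi(|\mu|)\,\phi(|\mu'|),\\ D(\mu,\mu')&=c\,\phi(\mu_>)\big[\phi(-\mu_<)-\phi(\mu_<)\big]\ \ge0\qquad(0\le\mu,\mu'\le1).\end{aligned}\tag{2.10}$$

This decomposition is the key to the solution. Collisions of the first kind never change the sign of $\mu$. Collisions of the second kind erase all memory of $\mu$.

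The kernel $D$ is that of $a\lambda(\lambda-\Delta_m)^{-1}$ on $[0,1]$, with a Dirichlet condition at $\mu=0$. Its eigenfunctions are the odd associated Legendre functions, of degree $j\ge m+1$. Thus, in $L^2[0,1]$,

$$\|D\|\le\frac{\lambda}{\lambda+2}=g.\tag{2.11}$$

Moreover $D$ maps $L^2$ into bounded functions, because $0\le D\le p_0/2$ and $\int p_0(\mu,\mu')^2d\mu'\le2\sum_j(2j+1)\varpi_j^2<\infty$.

## 3. EXACT TREATMENT AT ARBITRARY ANISOTROPY

### 3.1. Reduction to a scalar Schwarzschild-Milne equation

From now on $0<\mu\le1$, unless stated otherwise. Let

$$S(\tau)=\Gamma(\tau,0)=c\int_0^1\phi(\mu)\,[I(\tau,\mu)+I(\tau,-\mu)]\,d\mu$$

be the source function in the grazing direction. By eq. (2.10), the transfer equation reads

$$\pm\mu\,\partial_\tau I(\tau,\pm\mu)=-(1-D)I(\tau,\pm\mu)+\phi(\mu)S(\tau).\tag{3.1}$$

The two hemispheres are coupled only through $S$.

Define $w(\tau,\mu)$ by

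$$\mu\,\partial_\tau w=-(1-D)w,\qquad w(0,\mu)=\phi(\mu)/\mu,\tag{3.2}$$

solved as a series in powers of $D$. All its terms are non-negative. Then

$$\begin{aligned}I(\tau,\mu)&=I^{(0)}(\tau,\mu)+\int_0^\tau w(\tau-\tau',\mu)S(\tau')\,d\tau',\\ I(\tau,-\mu)&=\int_\tau^\infty w(\tau'-\tau,\mu)S(\tau')\,d\tau',\end{aligned}\tag{3.3}$$

where $I^{(0)}$ is the incident beam propagated with collisions of the first kind only.

Denote Laplace transforms by $\hat f(s)=\int_0^\infty e^{-s\tau}f(\tau)d\tau$. We have

$$\hat w=(1+s\mu-D)^{-1}\phi,\qquad \hat I^{(0)}=2\mu_a(1+s\mu-D)^{-1}\delta(\mu-\mu_a).$$

Since $D$ is symmetric, $\int_0^1\phi\,I^{(0)}d\mu=2\mu_aw(\tau,\mu_a)$. Inserting eq. (3.3) into the definition of $S$ gives the closed equation

$$\begin{aligned}S(\tau)&=2c\mu_a\,w(\tau,\mu_a)+\int_0^\infty k(|\tau-\tau'|)\,S(\tau')\,d\tau',\\ k(\tau)&=c\int_0^1\phi(\mu)\,w(\tau,\mu)\,d\mu\ \ge0,\end{aligned}\tag{3.4}$$

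and

$$\gamma_m(\mu_a,\mu_b)=\mu_b\int_0^\infty w(\tau,\mu_b)\,S(\tau)\,d\tau.\tag{3.5}$$

These steps only regroup a series of non-negative terms. The sum over orders of scattering therefore corresponds to the Neumann series of eq. (3.4).

### 3.2. Determination of the kernel

Set $u(s,\mu)=(1+s\mu)\,\hat w(s,\mu)$, so that

$$u=\phi+D\left[\frac{u}{1+s\mu}\right].\tag{3.6}$$

Fix $0<\epsilon<1/\tau^*=1-g$. For $\operatorname{Re}s\ge-\epsilon$ we have $|1+s\mu|\ge1-\epsilon>g$. By eq. (2.11) the iteration of eq. (3.6) converges in $L^2$, and hence uniformly. So $u$ is analytic and bounded in that half-plane. Comparing the series term by term gives $|u(s,\mu)|\le u(\operatorname{Re}s,\mu)$.

Applying $\lambda-\Delta_m$ to eq. (3.6), we find that $u$ is the solution of

$$\Delta_mu=\lambda\left(1-\frac{a}{1+s\mu}\right)u,\qquad u(s,0)=1,\qquad u\ \text{bounded at }\mu=1.\tag{3.7}$$

This is a Heun equation, with singular points $\pm1$, $-1/s$ and $\infty$. Appendix A gives $u$ as an explicit series. We define

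$$M(s)=-\partial_\mu u(s,0),\qquad \Lambda(t)=\frac{\operatorname{Re}M(it)}{\lambda}.\tag{3.8}$$

Green's identity for $u$ and $\phi$ on $[0,1]$ reads

$$a\lambda\int_0^1\phi\,\hat w\,d\mu=\int_0^1\phi\,(\lambda-\Delta_m)u\,d\mu=M_\infty-M(s).$$

Therefore

$$\hat k(s)=\frac{M_\infty-M(s)}{2M_\infty},\tag{3.9}$$

and the symbol of eq. (3.4) is

$$1-\hat k(it)-\hat k(-it)=\frac{\lambda}{M_\infty}\,\Lambda(t).\tag{3.10}$$

Multiplying eq. (3.7) at $s=0$ by $u$ and integrating, we get

$$M(0)=\int_0^1\Big[(1-\mu^2)u'^2+\Big(\frac{m^2}{1-\mu^2}+\lambda(1-a)\Big)u^2\Big]d\mu\ \ge0 .$$

Hence $2\int_0^\infty k\,d\tau\le1$, with equality exactly when $a=1$ and $m=0$. As $k\ge0$, it follows that $\Lambda(t)>0$ for $t\ne0$. We can thus introduce

$$H(s)=\exp\left(-\frac s\pi\int_0^\infty\frac{\ln\Lambda(t)}{s^2+t^2}\,dt\right)\qquad(\operatorname{Re}s>0).\tag{3.11}$$

### 3.3. Inhomogeneous Schwarzschild-Milne equation

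We use the following classical facts [12–14]. Let $k\ge0$ have an exponential moment and satisfy $2\int_0^\infty k\le1$. Let $H_k$ be defined as in eq. (3.11), with $1-\hat k(it)-\hat k(-it)$ in place of $\Lambda(t)$.

(a) $H_k$ is the Laplace transform of a positive measure $U$ on $[0,\infty)$, whose only atom is a unit mass at the origin.

(b) The sum $\mathcal G(\tau,\tau')=\delta(\tau-\tau')+k(|\tau-\tau'|)+\cdots$ of the Neumann series on the half-line obeys

$$\int_0^\infty\!\!\int_0^\infty e^{-s\tau-s'\tau'}\mathcal G(\tau,\tau')\,d\tau\,d\tau'=\frac{H_k(s)H_k(s')}{s+s'}.\tag{3.12}$$

(c) If $2\int_0^\infty k=1$, then $U([0,\tau])$ solves the homogeneous equation, and equals a linear function of $\tau$ up to $o(1)$ as $\tau\to\infty$.

In our case eq. (3.10) gives $H_k=(M_\infty/\lambda)^{1/2}H$.

Let $\mathcal C$ be the line $\operatorname{Re}s=\epsilon$, oriented upwards. For fixed $\mu>0$, the function $\hat w(-s,\mu)$ is $O(1/|s|)$ on $\mathcal C$, so $e^{\epsilon\tau}w$ is square integrable. If $\hat f$ is square integrable on $\mathcal C$, Parseval's formula gives

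$$\mu\int_0^\infty w(\tau,\mu)f(\tau)\,d\tau=\int_{\mathcal C}\frac{ds}{2\pi i}\,W(s,\mu)\hat f(s),\qquad W(s,\mu)=\frac{\mu\,u(-s,\mu)}{1-s\mu}.\tag{3.13}$$

By eqs. (3.4) and (3.5),

$$\gamma_m=2c\,\mu_a\mu_b\int_0^\infty\!\!\int_0^\infty w(\tau,\mu_b)\,\mathcal G(\tau,\tau')\,w(\tau',\mu_a)\,d\tau\,d\tau' .$$

We apply eq. (3.13) in each variable. This is legitimate, and the resulting double integral converges absolutely, because $|H|\le H(\epsilon)$ on $\mathcal C$ by (a). Using $2cM_\infty/\lambda=a$, we obtain our first main result:

$$\boxed{\;\gamma_m(\mu_a,\mu_b)=a\int_{\mathcal C}\frac{ds}{2\pi i}\int_{\mathcal C}\frac{ds'}{2\pi i}\;W(s,\mu_a)\,W(s',\mu_b)\,\frac{H(s)H(s')}{s+s'}\;}\tag{3.14}$$

It holds for all $0<g<1$, $0<a\le1$ and $m\ge0$. Reciprocity in $\mu_a$ and $\mu_b$ is manifest.

### 3.4. Homogeneous Schwarzschild-Milne equation

Take $a=1$ and $m=0$. Since $\Delta_0\mu=-2\mu$, eq. (3.7) gives $u=1-\lambda s\mu/2+O(s^2)$. Integrating eq. (3.7) over $[0,1]$ gives $M(s)=\lambda s\int_0^1\mu\hat w\,d\mu$. With $\tau^*=1+\lambda/2$, these two facts yield

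$$\hat w=1-\tau^*\mu s+O(s^2),\qquad \frac{M(s)}\lambda=\frac s2-\frac{\tau^*s^2}{3}+O(s^3),\qquad \Lambda(t)=\frac{\tau^*t^2}{3}+O(t^4).\tag{3.15}$$

The identity $(s/\pi)\int_0^\infty\ln(b^2t^2)\,dt/(s^2+t^2)=\ln(bs)$ turns eq. (3.11) into

$$H(s)=\sqrt{\frac3{\tau^*}}\;\frac1s\,\exp\left(\frac s\pi\int_0^\infty\frac{dt}{s^2+t^2}\,\ln\frac{\tau^*t^2}{3\Lambda(t)}\right).\tag{3.16}$$

By (c), the homogeneous form of eq. (3.4) has the solution

$$S_H(\tau)=\sqrt{\frac{\lambda\tau^*}{3M_\infty}}\;U([0,\tau]),\qquad \hat S_H(s)=\sqrt{\frac{\tau^*}3}\,\frac{H(s)}s.\tag{3.17}$$

Eq. (3.16) shows that $\hat S_H=1/s^2+z_0/s+o(1/s)$ as $s\to0$, with $z_0=\pi^{-1}\int_0^\infty t^{-2}\ln(\tau^*t^2/3\Lambda)\,dt$. Again by (c), $S_H=\tau+z_0+o(1)$.

Now insert $S_H$ into eq. (3.3), with $I^{(0)}=0$. This gives a solution of the transfer equation with no incident radiation. By eq. (3.15), $\int w\,d\tau=1$ and $\int\tau w\,d\tau=\tau^*\mu$. Hence $I_H(\tau,\pm\mu)=\tau+z_0\mp\tau^*\mu+o(1)$, which is eq. (2.3) with $z_0=\tau_0\tau^*$. Using eqs. (2.4) and (3.13) as well, we obtain the other two main results:

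$$\boxed{\;\tau_0=\frac1{\pi\tau^*}\int_0^\infty\frac{dt}{t^2}\,\ln\frac{\tau^*t^2}{3\Lambda(t)}\;}\tag{3.18}$$

$$\boxed{\;\tau_1(\mu)=\sqrt{\frac3{\tau^*}}\int_{\mathcal C}\frac{ds}{2\pi i}\;W(s,\mu)\,\frac{H(s)}s\;}\tag{3.19}$$

Together with eq. (3.14), they also fix the width (2.5) of the cone for every $\tau^*$.

The two sum rules of ref. [3] for $\tau_1$ provide a check at finite anisotropy. Integrating eq. (3.7) against $1$ and against $\mu$ gives

$$\int_0^1W\,d\mu=-\frac{M(-s)}{\lambda s},\qquad \int_0^1\mu W\,d\mu=-\frac1{2\tau^*s}\left(1+\frac{2M(-s)}{\lambda s}\right).\tag{3.20}$$

Insert these into eq. (3.19), and use the factorization

$$H(s)M(-s)=\frac{2\lambda}{H(-s)}-H(s)M(s).$$

Terms analytic to the right of $\mathcal C$ integrate to zero. The others are given by a residue at $s=0$, where $1/H(-s)=-s\,(\tau^*/3)^{1/2}(1+z_0s+\cdots)$. One finds $\frac12\int_0^1\tau_1\,d\mu=1$ and $\frac12\int_0^1\mu\tau_1\,d\mu=\tau_0$, as required.

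### 3.5. Grazing angles

We keep $a=1$ and $m=0$. As $\mu\to0$, we have $\hat w(s,\mu)\to1$ for every $s>-1/\tau^*$. The probability measure $w(\tau,\mu)d\tau$ therefore concentrates at $\tau=0$, with a bounded exponential moment. Since $S_H$ is continuous and grows linearly, $I_H(0,-\mu)\to S_H(0)$. Eq. (3.17) and $\lambda/\tau^*=2g$ then give

$$S_H(0)=\sqrt{\frac{\lambda\tau^*}{3M_\infty}},\qquad \lim_{\mu\to0}\frac{\tau_1(\mu)}{\mu}=\sqrt{\frac{6g}{M_\infty}},\tag{3.21}$$

with $M_\infty$ given by eq. (2.8) at $m=0$.

For $g\to0$ we have $M_\infty\approx\lambda$, and eq. (3.21) becomes the Hopf-Bronstein relation $S_H(0)=1/\sqrt3$. For $g\to1$ we have $M_\infty\approx\sqrt\lambda$, and the slope vanishes as $\sqrt6\,(2\tau^*)^{-1/4}$. The law $\tau_1\sim\mu^{3/2}$ of ref. [3] thus gives way to a linear law at any finite anisotropy. The two expressions are comparable for $\mu\sim(\tau^*)^{-1/2}$, the typical scattering angle.

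### 3.6. Extinction lengths of azimuthal excitations

A solution $I=e^{-\kappa\tau}f(\mu)$ with $0<\kappa<1$ is a discrete mode, with extinction length $\ell/\kappa>\ell$. Its source function is proportional to $F=(1-\kappa\mu)f$, which is a bounded solution on $[-1,1]$ of

$$\mathcal L_\kappa F\equiv\left(-\Delta_m+\lambda-\frac{a\lambda}{1-\kappa\mu}\right)F=0.\tag{3.22}$$

We show that there are *infinitely many such modes if $m<m^*$, and none if $m\ge m^*$*, where

$$m^*=\sqrt{2a\lambda}=2\sqrt{a(\tau^*-1)}.\tag{3.23}$$

Suppose first that $m^2\ge2a\lambda$. The potential $m^2/(1-\mu^2)+\lambda-a\lambda/(1-\kappa\mu)$ is positive for $\mu\le0$. It is also positive for $\mu>0$, since there $m^2/(1-\mu^2)\ge a\lambda/(1-\mu)$. Thus $\mathcal L_\kappa>0$, and there is no mode.

Suppose next that $m^2<2a\lambda$. In the variable $y=\ln(1-\mu)$, the quadratic form of $\mathcal L_1$ is

$$\int dy\,\Big[(1+\mu)(\partial_yF)^2+\Big(\frac{m^2}{1+\mu}-a\lambda+\lambda(1-\mu)\Big)F^2\Big].$$

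The coefficient of $F^2$ tends to $m^2/2-a\lambda<0$ as $y\to-\infty$. The form is therefore negative on infinitely many wide bumps with disjoint compact supports. By the minimax principle, each eigenvalue $e_n(\kappa)$ of $\mathcal L_\kappa$ is negative for $\kappa$ close enough to 1.

On the other hand, $e_n(0)=(n+m)(n+m+1)+\lambda(1-a)$ is positive for $n\ge1$. By continuity, $e_n$ vanishes at some $\kappa_n\in(0,1)$. The bound $e_n(\kappa)\ge e_n(0)-a\lambda\kappa/(1-\kappa)$ forces $\kappa_n\to1$, so there are infinitely many distinct modes.

The crossover at $m\sim\sqrt{\tau^*}$, estimated in ref. [3], is thus a sharp threshold in this model.

## 4. THE TWO LIMITING REGIMES

The passages to the limit in this section are justified in Appendix B.

### 4.1. Isotropic scattering

For $\lambda\to0$ and $m=0$, we have $D\to0$, $u\to1$ and $\Lambda(t)\to1-a\arctan(t)/t$. The integrals along $\mathcal C$ reduce to residues at $s=1/\mu$:

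$$\gamma_0=\frac{a\,\mu_a\mu_b}{\mu_a+\mu_b}\,H(1/\mu_a)H(1/\mu_b),\qquad \tau_1(\mu)=\sqrt3\,\mu\,H(1/\mu).\tag{4.1}$$

This is Chandrasekhar's solution [1]. Eq. (3.18) becomes the classical integral for Hopf's constant, $\tau_0=0.710446$.

### 4.2. Very anisotropic scattering

Let $\lambda\to\infty$, with $\sigma=\lambda s$ and $\eta=\lambda(1-a)$ fixed, and regard $u$ and $M$ as functions of $\sigma$. Eq. (3.7) reads

$$\Delta_mu=\frac{\sigma\mu+\eta}{1+\sigma\mu/\lambda}\,u\ \longrightarrow\ (\sigma\mu+\eta)\,u.\tag{4.2}$$

The ratio $H/\sqrt\lambda$ tends to a function $h(\sigma)$, given by eq. (3.11) with the limiting $\operatorname{Re}M(it)$ in place of $\Lambda(t)$. Hence

$$\gamma_m\to\mu_a\mu_b\int\frac{d\sigma}{2\pi i}\int\frac{d\sigma'}{2\pi i}\;u(-\sigma,\mu_a)\,u(-\sigma',\mu_b)\,\frac{h(\sigma)h(\sigma')}{\sigma+\sigma'},\tag{4.3}$$

with both integrals along lines of real part 1. This gives the very anisotropic regime for every $m$ and with absorption.

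The case solved in ref. [3] is $m=\eta=0$. There $v_1(\sigma,\mu)$ denotes the solution of $\Delta_0v_1=\sigma\mu v_1$ equal to 1 at $\mu=1$. The Wronskian of $v_1(-\sigma,-\mu)$ and $v_1(\sigma,\mu)$ is $\sigma^2P(\sigma)P(-\sigma)/3$. Here $P(\sigma)=\prod_{n\ge1}(1+\sigma/\sigma_n)$, and the $\sigma_n$ are the positive eigenvalues.

Let $v(\sigma)=v_1(\sigma,0)$. This entire function has order $1/2$, and its zeros $-d_n$ are negative, so $v=\prod_n(1+\sigma/d_n)$. The expansion $v_1=1+\sigma(1-\mu)/2+\cdots$ gives $\sum_n1/d_n=1/2$.

We have $u=v_1/v$. Evaluating the Wronskian at $\mu=0$, and applying eq. (3.11) factor by factor, we find

$$M(\sigma)+M(-\sigma)=-\frac{\sigma^2P(\sigma)P(-\sigma)}{3\,v(\sigma)v(-\sigma)},\qquad h(\sigma)=\frac{\sqrt6\;v(\sigma)}{\sigma P(\sigma)}.\tag{4.4}$$

Since $\int_0^\infty t^{-2}\ln(1+t^2/d^2)\,dt=\pi/d$, eq. (3.18) tends to

$$\tau_0=2\sum_n\frac1{d_n}-2\sum_n\frac1{\sigma_n}=1-2\sum_{n\ge1}\frac1{\sigma_n}.\tag{4.5}$$

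This is eq. (4.48) of ref. [3], where the value 0.71821164 is reported. Similarly, eq. (3.19) tends to

$$\frac{\tau_1(\mu)}\mu=6\int\frac{d\sigma}{2\pi i}\;\frac{v(\sigma)\,v_1(-\sigma,\mu)}{\sigma^2P(\sigma)\,v(-\sigma)}.\tag{4.6}$$

The double pole at $\sigma=0$ contributes $3(\tau_0+\mu)$. By eqs. (4.33) and (C.6) of ref. [3], the pole at $-\sigma_n$ contributes $2P(\sigma_n)v_1(\sigma_n,\mu)/N_n$, with $N_n=\int_{-1}^1\mu\,v_1(\sigma_n,\mu)^2d\mu$. These are exactly the terms of the series (4.55) of that reference.

## 5. DISCUSSION

Isotropic scattering and very anisotropic scattering are the two ends of a single exactly solvable family. Throughout the family the solution keeps Chandrasekhar's structure. The dispersion function $1-a\arctan(t)/t$ is replaced by $\Lambda(t)$, and the substitution $s=1/\mu$ is replaced by the transform (3.13). Unlike the solution for polynomial phase functions, the formulas keep the same size as $\ell^*/\ell$ grows.

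The family also bears on the status of the very anisotropic regime. Ref. [3] reaches it by expanding the collision operator for small angles, although the limiting intensity is singular at grazing directions on the boundary. Section 4.2 reaches the same extrapolation length and escape function as limits of exact solutions at finite $\tau^*$. Eq. (3.21) shows where the limit fails to be uniform.

Several questions remain open.

(i) The solution is specific to the phase functions (1.1). It does not cover, for instance, the Henyey-Greenstein law.

(ii) Internal reflections and the full line shape of the backscattering cone are not obtained. In both problems the Wiener-Hopf equation is no longer scalar.

(iii) Ref. [3] suggests that 0.718211 is an upper bound for $\tau_0$. Within the present family this is now a question about the single integral (3.18). We have not settled it, and we have not evaluated that integral numerically.

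## Appendix A. Series expansion

Write $u\propto(1-\mu^2)^{m/2}\,Y$, with $Y=\sum_{n\ge0}y_n(1-\mu)^n$ and $Y/(1+s\mu)=\sum_{n\ge0}r_n(1-\mu)^n$. Eq. (3.7) is equivalent to

$$\begin{aligned}(1+s)\,r_n&=y_n+s\,r_{n-1},\\ 2(n+1)(n+m+1)\,y_{n+1}&=\big[(n+m)(n+m+1)+\lambda\big]y_n-a\lambda\,r_n,\end{aligned}\tag{A.1}$$

with $y_0=1$ and $r_{-1}=0$. Then

$$u(s,\mu)=(1-\mu^2)^{m/2}\,\frac{\sum_ny_n(1-\mu)^n}{\sum_ny_n},\qquad M(s)=\frac{\sum_nn\,y_n}{\sum_ny_n}.\tag{A.2}$$

The radius of convergence is at least $\min(2,|1+1/s|)$, which exceeds 1 for $\operatorname{Re}s>-1/2$. With $\epsilon<1/2$, this covers every value needed in eqs. (3.14), (3.18) and (3.19).

## Appendix B. Uniform estimates

*The dispersion function.* By eq. (2.11), the operator $B=1-D$ satisfies $B\ge1/\tau^*$. The self-adjoint operator $N=B^{-1/2}\mu B^{-1/2}$ therefore has its spectrum in $[0,\tau^*]$. We have

$$\hat k(s)=c\,\big\langle B^{-1/2}\phi,\ (1+sN)^{-1}B^{-1/2}\phi\big\rangle .$$

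The spectral theorem and eq. (3.10) give

$$\Lambda(t)=\Lambda(0)+\int_0^{\tau^*}\frac{t^2\,d\rho(\nu)}{1+t^2\nu^2},\tag{B.1}$$

with $\rho$ a positive measure. Thus $\Lambda$ increases and $\Lambda/t^2$ decreases. For $a=1$ and $m=0$, the total mass of $\rho$ is $\tau^*/3$, by eq. (3.15). It follows that

$$\left|\ln\frac{\Lambda(t)}{\Lambda(t_0)}\right|\le2\left|\ln\frac t{t_0}\right|,\qquad 0\le\ln\frac{\tau^*t^2}{3\Lambda(t)}\le\ln(1+\tau^{*2}t^2),\tag{B.2}$$

the second bound holding for $a=1$, $m=0$.

Take $t_0=1$ in section 4.1 and $t_0=1/\lambda$ in section 4.2. Dominated convergence then applies to eqs. (3.11) and (3.18), once $M$ is known to converge pointwise. For $\lambda\to0$, this pointwise convergence and a uniform bound $W=O(1/|s|)$ follow directly from eq. (3.6).

*The limit $\lambda\to\infty$.* At fixed $\sigma$, the coefficient in eq. (4.2) converges uniformly on $[0,1]$. So does the solution regular at $\mu=1$, together with its slope at $\mu=0$. For $\operatorname{Re}\sigma>-2$ the limiting solution has no zero in $[0,1)$, because $-\Delta_m\ge2$ on any interval $[\mu',1]\subset[0,1]$ with a Dirichlet condition at $\mu'$. Hence $u$ and $M$ converge.

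It remains to dominate $W$. Fix $\mu_0>0$, and let $\sigma=-1+it$ with $t\ge1$; negative $t$ follows by conjugation. Below, $C$ denotes constants independent of $t$ and of large $\lambda$. Section 3.2 gives $|u(\sigma,\mu)|\le u(-1,\mu)\le C$, which also disposes of $|t|\le1$.

Let $V=(\sigma\mu+\eta)/(1+\sigma\mu/\lambda)$. It satisfies $0\le\arg V\le3\pi/4$. For $\mu\ge\mu_0/8$ it also satisfies $|V|\ge K/C$, where $K=\min(t,\lambda)$.

Multiply $\Delta_mu=Vu$ by $\chi^2\bar u$, with $\chi$ a real cutoff vanishing near $\mu=0$, and integrate:

$$\int\chi^2\Big[(1-\mu^2)|u'|^2+\frac{m^2|u|^2}{1-\mu^2}+V|u|^2\Big]d\mu=-2\int\chi\chi'(1-\mu^2)\,u'\bar u\,d\mu .$$

All terms on the left lie in a sector of opening $3\pi/4$. The modulus of their sum is therefore at least $\cos(3\pi/8)$ times the sum of their moduli. The Cauchy-Schwarz inequality then yields

$$\int\chi^2|V|\,|u|^2d\mu\le C\int\chi'^2|u|^2d\mu.\tag{B.3}$$

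Use this twice, with $\chi$ rising from 0 to 1 first on $[\mu_0/8,\mu_0/4]$ and then on $[\mu_0/4,\mu_0/2]$. We get $\int_{\mu_0/2}^1|u|^2d\mu\le C/K^2$. Hence $|u(\sigma,\mu')|\le C/K$ at some $\mu'\in[\mu_0/2,3\mu_0/4]$.

The term-by-term comparison of section 3.2, with the Dirichlet point moved from 0 to $\mu'$, gives

$$|u(\sigma,\mu_0)|\le|u(\sigma,\mu')|\,\frac{u(-1,\mu_0)}{u(-1,\mu')}\le\frac CK .$$

Finally $|1+\sigma\mu_0/\lambda|\ge\max(1,t/\lambda)/C$, so $|W|\le C/t$ uniformly in $\lambda$. On the contour, $|H|/\sqrt\lambda$ is bounded by its value on the real axis, which converges. Dominated convergence therefore applies to eqs. (3.14) and (3.19), and proves eqs. (4.3) and (4.6).

## REFERENCES

[1] S. Chandrasekhar, *Radiative Transfer* (Dover, New York, 1960).

[2] H.C. van de Hulst, *Multiple Light Scattering* (Academic, New York, 1980).

[3] E. Amic, J.M. Luck, and Th.M. Nieuwenhuizen, preprint arXiv:cond-mat/9504058 (1995).

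[4] E. Amic, J.M. Luck, and Th.M. Nieuwenhuizen, J. Phys. A **29**, 4915 (1996), arXiv:cond-mat/9608093.

[5] I.W. Busbridge, *The Mathematics of Radiative Transfer* (Cambridge University Press, 1960); N.J. McCormick and I. Kuščer, J. Math. Phys. **7**, 2036 (1966); V.V. Sobolev, *Light Scattering in Planetary Atmospheres* (Pergamon, Oxford, 1975).

[6] T.W. Marshall and E.J. Watson, J. Phys. A **18**, 3531 (1985); M. Klaus, C.V.M. van der Mee, and V. Protopopescu, J. Funct. Anal. **70**, 254 (1987).

[7] C.V.M. van der Mee, *Semigroup and Factorization Methods in Transport Theory* (Mathematisch Centrum, Amsterdam, 1981).

[8] V.S. Remizovich, Sov. Phys. JETP **60**, 290 (1984); V.V. Marinyuk, V.S. Remizovich, and S.V. Sheberstov, J. Opt. Soc. Am. A **37**, 501 (2020).

[9] C. Zeller and R. Cordery, arXiv:2607.00290 (2026).

[10] C.L. Leakeas and E.W. Larsen, Nucl. Sci. Eng. **137**, 236 (2001).

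[11] A.D. Kim and J.B. Keller, J. Opt. Soc. Am. A **20**, 92 (2003); E. Olbrant and M. Frank, arXiv:0912.1821 (2009).

[12] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed. (Wiley, New York, 1971), chapters XI, XII and XVIII.

[13] M.G. Krein, Uspekhi Mat. Nauk **13** (5), 3 (1958); V.V. Ivanov, Astron. Astrophys. **286**, 328 (1994).

[14] F. Spitzer, Duke Math. J. **24**, 327 (1957).

[15] *NIST Digital Library of Mathematical Functions*, section 14.5(i).
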